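# Exact results for Random Sequential Adsorption on mobile patches

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Random Sequential Adsorption (RSA) on mobile patches, particles of size $k$ arrive with flux $F$ and stick only to patches, which have density $n_0$ and diffusion coefficient $D$. In one dimension, the jammed-state coverage has so far been obtained from simulations and a mean-field formula. We study it rigorously. For dilute patches, the number of particles per patch converges, uniformly in $F/D$, to a function of the single variable $n_0\sqrt{D/2kF}$, and we compute both asymptotes. The crossover occurs at $F/D\sim n_0^2$, not at $F/D\sim n_0$. For fast diffusion, the number of particles per patch tends to $(1-e^{-2q})/2q$, with $q=1-1/k$, whereas mean field gives zero. The first density correction is found exactly for every $F/D$. We also prove that the coverage decreases with $k$ at high patch density, while at low density it rises, overshoots Rényi's parking constant, and then falls.

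## I. INTRODUCTION

The irreversible deposition of colloids and macromolecules is commonly described by Random Sequential Adsorption (RSA), in which particles arrive at random and remain wherever they fit [1]. In one dimension, the coverage of the jammed state is known for dimers [2], for $k$-mers [3], and in the continuum [4]. These solutions rest on shielding: an uncovered site separates the evolution on its two sides.

Many extensions treat substrates with frozen disorder or patterns [5,6]. Experiments on DNA-coated colloids binding to oil droplets motivated a version in which the landing sites diffuse [7]. Patches can then cross uncovered sites, and the usual shielding argument fails. Rigorous results exist for related processes, such as nucleation of diffusing particles [8] and exclusion with saturable traps [9], but to our knowledge not for this one.

The closest work is that of Pinto and Araújo [10], who simulated the model on a one-dimensional lattice. They found that the jammed-state coverage depends on the flux $F$ and the diffusion coefficient $D$ only through $F/D$, and they derived a mean-field expression for it. They also observed an exponential gap distribution and two regimes for the dependence on particle size.

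Here we replace the mean-field expression by a scaling law that is exact for dilute patches, and we prove the existence of the two regimes. The latter requires that the coverage of ordinary RSA decrease with $k$. This is recorded as an open conjecture in Ref. [11], and we prove it as well.

Section II defines the model. Section III treats dimers, the dependence on $F/D$, and the dependence on $k$, in that order. Section IV summarizes the results and what remains open.

## II. MODEL

Each lattice site initially holds a patch with probability $n\equiv n_0\in(0,1)$, independently of the others. A free patch attempts a hop to each neighbor at rate $D/2$. The hop is refused if the target holds a patch.

A *window* is a set of $k\ge2$ consecutive sites. Every window receives adsorption attempts at rate $F$. An attempt succeeds if the window is uncovered and contains a patch. Covered patches are immobile, and the leftmost patch covered in an adsorption is called the *anchor*.

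An end of a particle is *open* if its end site holds no patch. A patch that hops onto an open end is *captured* and closes it. A *gap* is a maximal run of uncovered sites.

We measure time in units of $1/F$, so that the only remaining rate is
$$w=D/2F .$$
This already shows that the jammed-state coverage $\theta_j$ depends on $F$ and $D$ only through their ratio. We write $\nu=\theta_j/kn$ for the number of particles per patch. It is the probability that a tagged patch becomes an anchor.

A free patch is *live* if its gap has at least $k$ sites. A live patch is covered at rate at least one, and no patch can become live again. Hence
$$P(\text{a tagged patch is live at time }t)\le e^{-t}. \tag{1}$$

The rates are bounded and of finite range. At fixed time, local averages are therefore continuous in $n$ and $w$, and they are limits of the averages for finite systems [12]. By Eq. (1), the same holds for $\theta_j$. We may thus work on a ring of $L\to\infty$ sites, or with finitely many patches on the line. The number of adsorbed particles is $N$, and $\langle\cdot\rangle$ denotes expectation.

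## III. RESULTS

In Secs. III A–E, $k$ is fixed and the constants in $O(\cdot)$ depend only on $k$.

### A. Adsorption of dimers

For $k=2$ the results are explicit. At any fixed $F/D$,
$$\theta_j=2n\left[1-B_2\,n+O\!\left(n^2\ln\tfrac1n\right)\right],$$
$$B_2=\frac1{3+z}\left[1+\frac{z(3+5z)}{(1-z^2)(1+2z-z^2)}\right],\qquad z=\left(\sqrt{1+F/D}-\sqrt{F/D}\right)^2. \tag{2}$$
Here the error constant also depends on $F/D$. This expansion breaks down when $F/D$ becomes comparable to $n^2$. For $F/D\ll n^2\ll1$, one has instead
$$\theta_j/n\to2(1-e^{-1})\approx1.264 . \tag{3}$$
Both formulas are special cases of Result 1 below.

The limit $F/D\to\infty$ can be solved at every density:
$$\theta_j=1-e^{-n}\left[\cosh\gamma-\frac{n(3-2n)}{\gamma}\sinh\gamma\right],\qquad \gamma=\sqrt{n(4-3n)}. \tag{4}$$

To derive Eq. (4), set $w=0$, so that shielding [1] applies. Let $g_1(t)$ and $g_0(t)$ be the probabilities that the end site of a half-line is uncovered, given that it does or does not hold a patch. The first window is filled at rate one when three conditions hold: it contains a patch, it has had no earlier attempt, and the second site is uncovered in its own half-line. Thus
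$$\frac{d}{dt}\begin{pmatrix}g_1\\ g_0\end{pmatrix}=-e^{-t}A\begin{pmatrix}g_1\\ g_0\end{pmatrix},\qquad A=\begin{pmatrix}n&1-n\\ n&0\end{pmatrix}.$$

A site of the full line is uncovered exactly when it is uncovered in both half-lines. These are independent once its occupation is given, so $1-\theta_j=ng_1(\infty)^2+(1-n)g_0(\infty)^2$. The matrix $A$ is self-adjoint for the scalar product with weights $(n,1-n)$, and therefore $1-\theta_j=(\mathbf 1,e^{-2A}\mathbf 1)$. Its eigenvalues are $(n\pm\gamma)/2$, and $(\mathbf 1,A\mathbf 1)=n(2-n)$. This gives Eq. (4).

At $n=1$, Eq. (4) returns Flory's value $1-e^{-2}$. At small $n$ it gives $2n(1-n/3+\dots)$, in agreement with Eq. (2) at $z=0$.

### B. Beyond the mean-field approach

Define
$$q=1-\frac1k,\qquad \varphi=\frac{1-e^{-2q}}{2q},\qquad x=n\sqrt{\frac wk}=n_0\sqrt{\frac{D}{2kF}} .$$

**Result 1.** *For every $k\ge2$ the following hold.*

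*(a) If $\varepsilon=n(1+\sqrt w)\le1/2$, then*
$$\nu=1-nB_k(w)+O\!\left(\varepsilon^2\ln\tfrac1\varepsilon\right).$$
*The coefficient $B_k$ is given by Eq. (10) and satisfies $B_k=q\sqrt{w/k}+O(1)$.*

*(b) If $n\le1/2$, then $\nu\ge\varphi-O(n\ln\frac1n)$ for all $w$. If also $x\ge2$, then*
$$\nu=\varphi+O\!\left(n\ln\tfrac1n+\tfrac{\ln x}{x}\right).$$

*(c) There is a continuous function $\Phi_k$ on $[0,\infty]$ such that*
$$\lim_{n\to0}\ \sup_{F/D}\ \left|\nu-\Phi_k(x)\right|=0. \tag{5}$$

It follows that $\varphi\le\Phi_k\le1$, and that
$$\Phi_k(x)=1-qx+O\!\left(x^2\ln\tfrac1x\right)\quad(x\to0),\qquad \Phi_k(x)=\varphi+O\!\left(\tfrac{\ln x}x\right)\quad(x\to\infty).$$

We first establish a property that holds at all densities.

**Depletion lemma.** *On a ring, condition on all adsorptions and captures up to time $t$, including the positions of the patches covered. Condition also on the occupation at time $t$ of all sites but one uncovered site. That site then holds a patch with probability at most $n$.*

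*Proof.* Given the history, write the law of the free-patch configuration $\eta$ as $f(\eta)$ times the Bernoulli($n$) measure. It suffices to show that $f$ never increases when a patch is added to $\eta$. Initially $f=1$.

Between observed events, the unnormalized $f$ obeys $\partial_tf=(\mathcal L-U)f$. Here $\mathcal L$ generates symmetric exclusion inside the gaps, and $U(\eta)$ is the total rate of adsorption and capture, which is nondecreasing in $\eta$. The operator $e^{s\mathcal L}$ averages over permutations of sites. Both it and multiplication by $e^{-sU}$ therefore preserve nonnegative nonincreasing functions. By the Trotter formula, so does the evolution.

An adsorption fixes the arguments of $f$ inside a window. A capture from site $y$ replaces $f(\eta)$ by a multiple of $(1-\eta_y)f(\eta\cup\{y\})$. Both operations preserve the property. ∎

Now count the patches. Besides its anchor, a particle covers on average at most $(k-1)n$ patches when it lands, by the lemma. It later captures at most two. Patches that stay free end up in at most $N$ gaps shorter than $k$. By the lemma, these contain on average at most $(k-1)n\langle N\rangle$ patches. Consequently,
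$$\theta_j\ge\frac{kn}{3+2(k-1)n}\qquad\text{for all }n\text{ and }F/D. \tag{6}$$

The mean-field result of Ref. [10] can be written as
$$\nu_{\rm MF}=\frac{2}{1+\sqrt{1+2n\overline D/\overline F}},$$
where $\overline F$ and $\overline D$ are increasing functions of $F$ and $D$. With linear functions, it predicts a crossover at $F/D\sim n$ and a coverage that vanishes as $\sqrt{F/D}$. These predictions contradict Eqs. (5) and (6), respectively.

No other choice independent of $n$ repairs the formula. Matching Result 1(a) requires $\overline D/\overline F=2B_k$. This is unbounded in $w$, so Eq. (6) is again violated.

### C. Slow diffusion

Label the patches in order, with a tagged patch labeled $0$. Their positions are $X_i(t)$, and the initial spacings are independent and geometric with mean $1/n$.

Give patch $i$ its own random walk $S_i$, which prescribes its attempted hops. Give it also a clock of rate $k$, which proposes a uniformly chosen window containing it. A proposal is accepted if the window is uncovered and $i$ is its leftmost patch. This reproduces the dynamics and couples all finite subsystems.

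Fix a horizon $T$ and let
$$R_i=k+\max_{t\le T}S_i-\min_{t\le T}S_i .$$
Call two labels $i<j$ *linked* if $X_j(0)-X_i(0)\le\sum_{l=i}^jR_l$.

*If no link spans the bond between labels $a$ and $a+1$, the two sides do not interact before time $T$.* Indeed, a left hop of patch $i$ is refused only when it touches patch $i-1$. Considering the last such refusal gives
$$\max_{t\le T}X_i\le\max\Big\{X_i(0),\,1+\max_{t\le T}X_{i-1}\Big\}+R_i-k .$$
By iteration, the left group evolving alone keeps all its patches and windows at or below $\max_{i\le a}[X_i(0)+\sum_{l=i}^aR_l]$. The mirror bound holds for the right group. In the absence of a link, the two regions are disjoint.

Let $\ell=k+\sqrt{wT}$. Doob's maximal inequality gives $\langle e^{R_i/\ell}\rangle\le K$ for an absolute constant $K$. The probability that $r$ spacings add up to at most $y$ is at most $(ny)^r/r!\le(n\ell)^re^{y/\ell}$. Hence
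$$P(i\text{ and }i+r\text{ are linked})\le K\delta^r,\qquad\delta=Kn\ell. \tag{7}$$

For small $\delta$, there is probability $O(\delta^2)$ that a link with $r\ge2$ spans one of the four bonds nearest to label $0$. The same is true of the event that two consecutive bonds among these carry links with $r=1$.

Outside these events, patch $0$ interacts with at most one neighbor. Let $\chi$ indicate that it is not an anchor by time $T$, with a subscript showing which patches are present. Then
$$\chi_{\rm all}=\chi_{\{0,1\}}+\chi_{\{-1,0\}}-\chi_{\{0\}} .$$
Let $b(r)$ be the probability that two isolated patches at distance $r$ yield only one particle. Averaging and using Eq. (1), we obtain
$$1-\nu=\sum_{r\ge1}n(1-n)^{r-1}b(r)+O(\delta^2+e^{-T}). \tag{8}$$

For any horizon $t$, the link argument also gives $b(r)\le K^2e^{-r/(k+\sqrt{wt})}+2e^{-t}$. Taking $t=r/(1+\sqrt w)$ shows that $\sum_r rb(r)=O((1+\sqrt w)^2)$. Dropping the factor $(1-n)^{r-1}$ in Eq. (8) therefore costs $O(\varepsilon^2)$. The choice $T=2\ln(1/\varepsilon)$ proves the expansion in (a), with $B_k=\sum_rb(r)$.

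It remains to solve the two-patch problem. Let $a(y)$ be the capture probability of a lone patch at distance $y$ from an open end. Let $G(r)$ be the mean time to the first adsorption for a pair at distance $r$. Counting the available windows shows that these are the bounded solutions of
$$\begin{aligned}w[a(y+1)-2a(y)+a(y-1)]&=\min(y,k)\,a(y), & a(0)&=1,\\ 2w[G(r+1)-2G(r)+G(r-1)]&=[k+\min(r,k)]\,G(r)-1, & G(0)&=G(1).\end{aligned} \tag{9}$$

The pair yields only one particle if the first particle covers both patches, or if it covers one and later captures the other. The Green function of the separation is symmetric, so its sum over starting points is $G(r)$. Therefore
$$B_k=\sum_{r\ge1}G(r)\left[(k-r)_++2\sum_{s=1}^{\min(r,k)-1}a(r-s)\right], \tag{10}$$
where $(\cdot)_+$ is the positive part. From $k-1$ onward, both $a$ and $G-1/2k$ are geometric, with ratio $z<1$ given by $w(1-z)^2=kz$. Equation (9) is thus a finite linear system. For dimers,
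$$a(y)=\frac{2z^y}{1+2z-z^2},\qquad G(r)=\frac14+\frac{(1-z)z^{r-1}}{4(3+z)}\qquad(y,r\ge1),$$
and Eq. (10) becomes Eq. (2).

For general $k$, we have $z^y\le a(y)\le z^{(y-k+1)_+}$, so that $\sum_ya(y)=\sqrt{w/k}+O(1)$. Moreover, $G\ge1/2k$, and summing the second line of Eq. (9) gives $\sum_r(G-1/2k)\le1/4$. Equation (10) then yields $B_k=q\sqrt{w/k}+O(1)$, which completes (a).

### D. Fast diffusion

We compare the process with a game in which capture is instantaneous. In a row of $j$ patches, a uniformly chosen patch becomes an anchor. Each of its two ends is open with probability $q$, and an open end removes the neighboring patch. The game continues in the two remaining rows.

The mean number of anchors satisfies $M(j)=0$ for $j\le0$ and
$$jM(j)=j+2\sum_{l=0}^{j-1}\widehat M(l),\qquad\widehat M(l)=qM(l-1)+(1-q)M(l). \tag{11}$$
For $d_j=M(j)-M(j-1)$, differencing twice gives $(j+1)(d_{j+1}-d_j)=-2q(d_j-d_{j-1})$, with $d_0=0$ and $d_1=1$. Hence
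$$d_j=\sum_{i=0}^{j-1}\frac{(-2q)^i}{(i+1)!}\in[0,1],\qquad M(j)=\varphi j+O(1)\quad(j\ge-2).$$

Now return to the true process on a ring. For a gap with $j$ free patches, let $e_-,e_+\in\{0,1\}$ indicate whether the ends bounding it are open. Define
$$Y=N+\sum_{\rm gaps}M(j-e_--e_+).$$
Before the first adsorption, let $Y$ be $\varphi$ times the number of patches. Neither hops nor captures change $Y$, and each adsorption changes it by $O(1)$.

Call a live patch *crowded* if another patch or a covered site lies within distance $k-1$. By the depletion lemma and Eq. (1), the density of crowded patches is $O(\min\{n^2,ne^{-t}\})$. Its time integral is $O(n^2\ln\frac1n)$.

An uncrowded live patch becomes an anchor at rate $k$, and each new end is open with probability $q$. If it is the $i$th patch in its gap, the mean change in $Y$ is
$$\Delta_i=1+\widehat M(i-1-e_-)+\widehat M(j-i-e_+)-M(j'),\qquad j'=j-e_--e_+ .$$
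By Eq. (11), the terms with $e_-<i\le j-e_+$ sum to zero. The remaining live patches are those nearest to an open end, which we call *exposed*. For them, $\Delta_i=1-qd_{j'}\in[0,1]$.

Finally, $\langle Y-N\rangle$ in the jammed state is at most the mean number of free patches, which is $O(n^2L)$ by Sec. III B. Integrating the drift of $Y$ gives, up to terms that vanish as $L\to\infty$,
$$\nu=\varphi+\frac{k}{nL}\int_0^\infty\Big\langle\sum_{\rm exposed}\Delta_i\Big\rangle dt+O\!\left(n\ln\tfrac1n\right). \tag{12}$$
The integral is nonnegative, which proves the lower bound in (b).

For the upper bound, note that each open end exposes at most one patch, starting when the end is created. The distance $y$ to that patch decreases at rate $w$ and increases at rate at most $w$. The patch is covered at rate at least one.

Let $\zeta<1$ solve $w(1-\zeta)^2=\zeta$. The function $h(y)=1-\zeta^y$ is increasing and satisfies
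$$w[h(y+1)-2h(y)+h(y-1)]-h(y)=-1 .$$
It therefore bounds the mean duration of the exposure, and $h(y)\le\min\{1,y/\sqrt w\}$.

The initial value of $y$ is at most the spacing between the exposed patch and its neighbor under the new particle. The spacings add up to $L$, and each patch is covered at rate at most $k$. For ends created before time $T$, the initial distances thus have mean sum at most $2kLT$. By Eq. (1), on average at most $2nLe^{-T}$ ends are created later. The second term of Eq. (12) is therefore $O(T/x+e^{-T})$. Taking $T=\ln x$ completes (b).

### E. Crossover

We show that $\nu$ converges along every sequence with $n\to0$ and $x\to x_*\in[0,\infty]$, to a limit depending only on $x_*$. By compactness, this implies both the continuity of the limit and Eq. (5). Parts (a) and (b) settle $x_*=0$ and $x_*=\infty$, so let $0<x_*<\infty$.

*Reduction to finitely many patches.* For a horizon $\tau$, Eq. (7) holds with $\delta=K(kn+x\sqrt{k\tau})$. Fix $\tau>0$ so small that $2K\sum_{r\ge1}r\delta^r\le1/2$ far along the sequence.

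Call a label a *barrier* if no link spans either adjacent bond and its clock rings before $\tau$. Such a patch becomes an anchor at the same place and time in every subsystem containing it. Its particle separates the two sides from then on, and they do not interact earlier. The fate of patch $0$ is therefore decided by the labels between two barriers that surround it.

Take $m$ candidate labels spaced $2m+1$ apart. If only links of length at most $m$ are counted, the candidates are barriers independently, each with probability at least $c=(1-e^{-k\tau})/2$. Hence the probability that none is a true barrier is at most
$$(1-c)^m+2mK\sum_{r>m}r\delta^r .$$
This tends to zero as $m\to\infty$, uniformly far along the sequence. Thus $\nu$ is approximated uniformly by $\nu^{(J)}$, the probability that patch $0$ becomes an anchor when only the labels $|i|\le J$ are present.

*Limit of the finite system.* Multiply lengths by $n$ and times by $k$. The initial spacings converge to independent unit exponentials.

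Between adsorptions and captures, the patches perform symmetric exclusion in their gaps. We use the standard invariance principle for this process: finitely many such particles converge to the ordered positions of independent reflected Brownian motions, here with generator $x_*^2\partial^2$. It follows from the stirring construction [12] and the martingale central limit theorem [13], since two stirring particles are correlated only during the vanishing fraction of time for which they are adjacent.

The next event is either the ring of a unit-rate clock or the first visit to an open end. This hitting time is almost surely a continuous functional of the limiting paths. When a clock rings, the limiting positions are almost surely distinct and away from the ends. With probability tending to one, the proposal is thus accepted and covers one patch only.

After either kind of event, the remaining positions are again distinct and away from the ends. There are at most $2J+1$ events, so induction shows that $\nu^{(J)}$ converges. Letting $J\to\infty$ proves (c).

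The proof also identifies $\Phi_k$. Brownian points of unit density and diffusion constant $x^2$ freeze at unit rate into walls. A wall has two open sides with probability $1-2/k$, and otherwise one open side chosen at random. An open side absorbs the first point that reaches it, and a closed side reflects. Then $\Phi_k(x)$ is the fraction of points that become walls.

### F. Adsorption of $k$-mers

We now let $k$ vary. The jammed coverage of ordinary RSA is [1,3,11]
$$\theta_k=k\int_0^1e^{-2H(s)}ds,\qquad H(s)=\int_s^1\frac{1-r^{k-1}}{1-r}\,dr .$$
As $k\to\infty$, it converges to Rényi's constant $\theta_R\approx0.7476$ [4,11].

**Result 2.** *Let $\Lambda=-k\ln(1-n)$. There is an absolute constant $C$ such that*
$$|\theta_j-\theta_k|\le Ck(1+\Lambda)\,p,\qquad p=(1-n)^k\exp\!\left(\frac{2n\sqrt{kw}}{1-n}\right). \tag{13}$$
*For $n>1/2$, the bound also holds with $n$ replaced by $1/2$ on the right. Moreover, for each fixed $F/D$:*

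*(a) At any $n$, there is a $k_0$ such that, for $k\ge k_0$, $\theta_j$ exceeds $\theta_R$ and strictly decreases with $k$. As $n\to0$, one may take $k_0=[3+o(1)]\,n^{-1}\ln(1/n)$.*

*(b) If $n<\theta_R/2$, then $\theta_j$ is not monotonic in $k$. Its maximum lies between $k=\theta_R/n$ and $k=k_0$.*

*(c) There is an $n^*<1$ such that, for $n>n^*$, $\theta_j$ strictly decreases over all $k\ge2$.*

*Empty intervals.* Let $P_m(t)$ be the probability that the sites $1,\dots,m$, with $m\ge k$, are uncovered and hold no patch. Mark the patches that start there. Generate the motion by exchanging the contents of each internal bond at rate $w$. Erase a mark on site $1$ or $m$ when the adjacent outer bond rings.

While $j$ marks remain, at least $j/k$ windows inside the interval contain a patch. The interval is thus hit by an adsorption at rate at least $j/k$. Let $\xi<1$ solve $w(1-\xi)^2=\xi/k$, and put
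$$u(y)=\frac{\xi^y+\xi^{m+1-y}}{1+\xi^{m+1}}\le1 .$$
Then $u(0)=u(m+1)=1$ and $w[u(y+1)-2u(y)+u(y-1)]=u(y)/k$.

Consider the product of $u$ over the marks, set to zero once any site of the interval is covered. Independent hops would raise it at relative rate $j/k$, which adsorption at least cancels. Exclusion subtracts $w[u(y+1)-u(y)]^2/[u(y)u(y+1)]$ from this rate for each adjacent pair of marks, as in Liggett's comparison with independent particles [12]. The product is therefore a supermartingale.

It equals one on the event defining $P_m$, and $\sum_yu(y)\le2\sqrt{kw}$. Hence
$$P_m(t)\le\prod_{y=1}^m[1-n+nu(y)]\le(1-n)^m\exp\!\left(\frac{2n\sqrt{kw}}{1-n}\right). \tag{14}$$
The middle expression decreases with $n$, so $n$ may be lowered in the final bound.

Equation (14) also bounds the density $V_m$ of jammed gaps of size $m\ge k$. For a matching lower bound, start with $m$ empty sites flanked by two patches. Require the two windows just outside the empty sites to receive attempts before any overlapping window does, and before either patch tries to hop. This has conditional probability bounded below uniformly in $m$, and it seals the gap. Thus
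$$c_1(1-n)^m\le V_m\le c_2(1-n)^m ,$$
with positive constants independent of $m$. The decay ratio fitted in Ref. [10] is therefore exact for every $k$ and $F/D$.

*Comparison with RSA.* Let $Q(m)$ be the mean number of particles that ordinary RSA places on $m$ sites. For $m\ge k$, it satisfies $(m-k+1)[Q(m)-1]=2\sum_{l=0}^{m-k}Q(l)$. We need, uniformly in $k$,
$$Q(m)=\frac{\theta_k}{k}(m+k)-1+O(1). \tag{15}$$

Following Dvoretzky and Robbins [14], put $\psi(m)=[Q(m)+1]/(m+k)$, which lies in $(0,1/k]$. Differencing the recursion gives
$$\psi(m+1)-\psi(m)=\frac{2(m+1)\,[\psi(m-k+1)-\psi(m)]}{(m-k+2)(m+k+1)} .$$
Let $s_r$ be the sum of $|\psi(m+1)-\psi(m)|$ over $rk\le m<(r+1)k$. For $r\ge2$,
$$s_r\le\frac2{r-1}\min\{1/k,\ s_{r-1}+s_r\}.$$
Hence $s_r=O(2^{-r}/k)$ with an absolute constant, and Eq. (15) follows.

In the patch model, consider $Z=N+\sum_{\rm gaps}Q(m)$, where $m$ is the gap size. Set $Z=1+Q(L-k)$ on the uncovered ring. If every uncovered window were available, $Z$ would have zero drift. By Eq. (15), each window without a patch alters the drift by $O(1)$. By Eq. (14), the mean drift per site is thus $O(p)$.

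Stop at time $T=\Lambda$. Both $Z-N$ and the number of later adsorptions lie between zero and the number of uncovered windows. By Eqs. (1) and (14), the density of these windows is at most $p+kne^{-T}=O((1+\Lambda)p)$. This proves Eq. (13). The same argument applies with $p$ and $\Lambda$ evaluated at $1/2$ when $n>1/2$.

*Monotonicity of RSA.* Treat $k\ge2$ as real. Since $-\ln r/(1-r)\ge1+(1-r)/2$,
$$k\,\partial_kH\ge1-s^k+\frac k2\int_s^1r^{k-1}(1-r)\,dr .$$
It follows that
$$\frac{d\theta_k}{dk}\le\int_0^1(2s^k-1)e^{-2H}ds-k\int_0^1e^{-2H}\int_s^1r^{k-1}(1-r)\,dr\,ds .$$

The first integral vanishes, because its integrand is the derivative of $-s(1-s)e^{-2H}$. This is a variant of an identity noted in Ref. [11]. In the second integral keep only $s\ge1-1/k$, where $H\le1$ and $r^{k-1}\ge e^{-1}$. We obtain $d\theta_k/dk\le-1/(6e^3k^2)$, and hence
$$\theta_k-\theta_{k+1}\ge\frac1{6e^3k(k+1)},\qquad\theta_k-\theta_R\ge\frac1{6e^3k}. \tag{16}$$
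This proves the conjecture in Ref. [11]. For large $k$, the decrease was already apparent from the known $1/k$ expansion [3,15].

*The two regimes.* At fixed $n$ and $w$, the bound (13) is exponentially small in $k$, so Eq. (16) gives the first claim in (a). As $n\to0$ with $k\ge1/n$, that bound multiplied by $k^2$ is at most a constant times $n^{-3}(1+\Lambda)^4e^{-\Lambda(1-o(1))}$. This tends to zero once $\Lambda$ exceeds $\ln(1/n)$ by any fixed factor larger than $3$, which gives $k_0$.

Part (b) follows from (a) and the bound $\theta_j\le kn$.

For (c), the version of Eq. (13) with $n=1/2$ provides a single $k_0$ valid for all $n\ge1/2$. For each of the finitely many $k\le k_0$, continuity gives $\theta_j\to\theta_k$ as $n\to1$. The strict inequalities in Eq. (16) therefore persist for $n$ close to one.

## IV. CONCLUSIONS

For dilute patches, the dependence of the coverage per patch on $n_0$ and $F/D$ reduces to a dependence on $n_0\sqrt{D/2kF}$ alone. The number of particles per patch crosses over from one to $(1-e^{-2q})/2q$.

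The mean-field equations miss this behavior for two reasons. In one dimension, capture is controlled by the diffusion length $\sqrt{D/F}$. In addition, each end of a particle can capture only once. The two regimes in particle size reported in Ref. [10] do exist, and the low-density one always has a maximum above Rényi's constant.

We have not obtained a closed form for $\Phi_k$ between its asymptotes, nor for $\theta_j$ at general density and finite $F/D$. It also remains open whether $\theta_j$ is monotonic in $F/D$, and whether $n^*$ can be chosen independently of $F/D$. The proof of the depletion lemma does not use the dimension, so it may be a starting point for the two-dimensional substrates of the experiments.
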